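\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{{\mathbb R}}
\renewcommand{\phi}{\varphi}
\newcommand{\bcal}{\mathcal{B}}
\newcommand{\ccal}{\mathcal{C}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}

\numberwithin{equation}{section}
\newtheorem{maintheo}{{\sc Theorem}}
\newtheorem{mainprop}{{\sc Proposition}}
\newtheorem{maindefin}{{\sc Definition}}
\newtheorem{lem}{Lemma}

\title{Quantum ergodic restriction via Poincar\'e recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Toth and Zelditch that, on a compact
manifold $M$ with ergodic geodesic flow, the restrictions of eigenfunctions
to a microlocally asymmetric hypersurface $H$ are quantum ergodic. The theorem
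is deduced from quantum ergodicity on $M$ without Fourier integral operators,
propagators or time averages. The key step is to collect the interference
terms between waves crossing $H$ in opposite directions into one solution of
$(\Delta_x-\Delta_y)W=0$ on $M\times M$, and to apply the Poincar\'e
recurrence theorem to its defect measure.
\end{abstract}

\maketitle

This article gives a new proof of the quantum ergodic restriction (QER)
theorem. Let $(M,g)$ be a compact Riemannian manifold without boundary, of
dimension $n\geq2$, and let $\{\phi_j\}$ be an orthonormal basis of
eigenfunctions,
$$\Delta\phi_j=\lambda_j^2\phi_j,\qquad \lambda_j\nearrow\infty,\qquad
h_j:=\lambda_j^{-1}.$$
(We ignore the finitely many $j$ with $\lambda_j<1$.) If the geodesic flow is
ergodic, almost all of the $\phi_j$ equidistribute in phase space
\cite{Sch,Z,CV}. The QER problem asks whether their restrictions
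$\gamma_H\phi_j=\phi_j|_H$ to a hypersurface $H$ inherit this property.

For suitably weighted Cauchy data the answer is always yes; see \cite{GL,HZ,B}
for boundary values and \cite{CTZ} for interior hypersurfaces. For
$\gamma_H\phi_j$ alone it can be no, since an eigenfunction which is odd under
a mirror symmetry restricts to zero on the mirror. Toth and Zelditch \cite{TZ}
proved that the answer is yes once a phase space form of this symmetry is
excluded. Dyatlov and Zworski \cite{DZ} then gave a shorter proof of a more
general result. Theirs is the simplest earlier proof we know of, and we
compare it with ours in \S\ref{COMPARISON}.

The statement needs some notation. Let $H\subset M$ be a smooth embedded
hypersurface with surface measure $dS$. It need not be two-sided. If it is not
a closed manifold, operators on $H$ are assumed to have kernels supported in a
compact subset of $H\times H$ independent of $h$. Write $T^*_HM$ and $S^*_HM$
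for the covectors and unit covectors of $M$ based on $H$. Let
$\pi_H:T^*_HM\to T^*H$ be restriction to $TH$, and let $r_H:T^*_HM\to T^*_HM$
reverse the sign of the normal component. Let $G^t$ be the Hamilton flow of
$|\xi|_g$ on $T^*M\setminus0$. With $d\Omega$ the round measure on the unit
spheres $S^*_xM$, put
$$d\mu=\frac{dV\,d\Omega}{\vol(S^*M)}\quad\text{on }S^*M,\qquad
d\nu=\frac{dS\,d\Omega}{\vol(S^*M)}\quad\text{on }S^*_HM.$$

\begin{maindefin}\label{ASYM}
The hypersurface $H$ has zero measure of microlocal symmetry if $\nu(Z)=0$,
where
$$Z=\{\rho\in S^*_HM:\ G^t\rho\in S^*_HM\text{ and }
r_HG^t\rho=G^tr_H\rho\text{ for some }t\neq0\}.$$
\end{maindefin}

This is the condition of \cite[Definition 1]{TZ}; see \S\ref{SYMSET}. For a
symbol $a$ on $T^*H$ with principal part $a_0$, define
$$\omega(a)=\int_{S^*_HM}a_0\circ\pi_H\,d\nu
=\frac{2}{\vol(S^*M)}\int_{B^*H}a_0(s,\sigma)\,(1-|\sigma|^2)^{-1/2}
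\,ds\,d\sigma,$$
where $B^*H$ is the unit coball bundle. The following are Theorems 1 and 2
of \cite{TZ}.

\begin{maintheo}\label{MAIN}
Suppose that $G^t$ is ergodic on $(S^*M,\mu)$ and that $H$ has zero measure of
microlocal symmetry. Then there is a set $S\subset{\mathbb N}$ of density one
such that, for every polyhomogeneous symbol $a\in S^0_{cl}(T^*H)$, the
pseudo-differential operator $\Op_H(a)$ satisfies
$$\lim_{j\to\infty,\ j\in S}
\langle\Op_H(a)\gamma_H\phi_j,\gamma_H\phi_j\rangle_{L^2(H)}=\omega(a).$$
\end{maintheo}

\begin{maintheo}\label{SC}
Under the same hypotheses and with the same $S$, for every semi-classical
symbol $a\sim\sum_{k\geq0}h^ka_{-k}$ with $a_{-k}\in S^{-k}_{1,0}(T^*H)$,
$$\lim_{j\to\infty,\ j\in S}
\langle\Op_{h_j}(a)\gamma_H\phi_j,\gamma_H\phi_j\rangle_{L^2(H)}=\omega(a).$$
\end{maintheo}

\subsection{Outline of the proof of Theorem \ref{MAIN}}\label{OUTLINE}

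We work in a Fermi chart $x=(x',x_n)$, in which $H=\{x_n=0\}$ and
$dV=J\,dx$. Fix a relatively compact open subset $U$ of the chart and a cutoff
$0\leq\zeta\leq1$, compactly supported in the chart and equal to one on $U$.
Let $\bcal$ be the space of symbols $b(x,\xi)$ which are bounded together with
all derivatives and vanish for $x$ outside a compact subset of $U$. With
$\Op_h(b)=b(x,hD)$ and $\gamma v=v|_{x_n=0}$, put
$$f_j=\zeta J^{1/2}\phi_j\in C_c^\infty(\R^n),\qquad
u_j[b]=\gamma\Op_{h_j}(b)f_j\in L^2(\R^{n-1}).$$
We measure a sequence $X_j\geq0$ by its upper dyadic average,
$$\Av X_j=\limsup_{h\to0}\,h^n\sum_{j\in I_h}X_j,\qquad
I_h=\{j:1\leq h\lambda_j\leq2\}.$$
Weyl's law gives $\#I_h=O(h^{-n})$. Both theorems follow quickly from a local
statement.

\begin{mainprop}\label{LOCAL}
Under the hypotheses of Theorem \ref{MAIN}, for all $b,b'\in\bcal$,
$$\Av\Big|\langle u_j[b],u_j[b']\rangle-\int b\,\overline{b'}\,d\nu\Big|=0.$$
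\end{mainprop}

Let $\bcal_\pm$ consist of the $b\in C_c^\infty(T^*U)$ supported in
$\{\pm\xi_n>0\}$. A mean square bound reduces Proposition \ref{LOCAL} to the
case $b=b'=b_++b_-$ with $b_\pm\in\bcal_\pm$. The wave $\Op_{h_j}(b_\pm)f_j$
crosses $H$ in one direction only. We show that its mass on $H$ is therefore
nearly its average mass on nearby parallel hypersurfaces, which is computed by
quantum ergodicity on $M$. What remains is the interference term.

\begin{mainprop}\label{CROSS}
If $H$ has zero measure of microlocal symmetry and $b_\pm\in\bcal_\pm$, then
$$\Av|\langle u_j[b_+],u_j[b_-]\rangle|=0.$$
\end{mainprop}

To prove this, we absorb the absolute values into unimodular constants $c_j$.
The average then becomes a \emph{linear} functional of
\begin{equation}\label{W}
W_h(x,y)=h^{n/2}\sum_{j\in I_h}c_j\,\phi_j(x)\overline{\phi_j(y)},
\end{equation}
namely a microlocalized integral over the diagonal of $H\times H$. Whatever
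the $c_j$ are, $W_h$ is bounded in $L^2$ and solves
$(\Delta_x-\Delta_y)W_h=0$. Its defect measure is thus finite and invariant
under the product geodesic flow. The integral is controlled by the mass which
this measure gives to the flow-out of the graph of $r_H$. Definition
\ref{ASYM} says that almost no orbit leaving this graph comes back to it, so
the mass is zero by Poincar\'e recurrence.

\subsection{Background to Proposition \ref{CROSS}}

Bounding the integral of an eigenfunction over a submanifold by its defect
measure on the conormal flow-out, and then invoking recurrence, is a method of
Galkowski \cite{G}, Canzani--Galkowski--Toth \cite{CGT} and Canzani--Galkowski
\cite{CG}. Lemma \ref{DIAG} below is a crude relative of the main estimate of
\cite{CG}, and we prove it directly. What appears to be new is that the
interference terms in the QER problem add up to such an integral, for the
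function \eqref{W}.

The factorization and energy identity in Lemma \ref{SLAB} are standard tools
(see e.g.\ \cite{KTZ}). For eigenfunctions, the conclusion of that lemma is
close to the results on Cauchy data and quantum flux in \cite{CTZ,CT}.

\subsection{Comparison to earlier proofs}\label{COMPARISON}

From \cite{TZ,DZ} we keep the separation into diagonal and interference terms,
and the removal of tangential directions by a mean square bound. Lemma
\ref{WEYL} is a version of \cite[Lemma 2.2]{DZ}. Like those articles, we take
quantum ergodicity on $M$ as known. We use no result from either of them.

The proof in \cite{TZ} averages $\gamma_H^*\Op_H(a)\gamma_H$ under the wave
group, computes the canonical relation and symbol of the result, and applies a
local Weyl law for Fourier integral operators. The proof in \cite{DZ} has two
main steps. The first uses an oscillatory integral parametrix for the
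Schr\"odinger group to express restriction through Fourier integral operators,
which are then composed. The second is a decorrelation lemma for such
operators. It is proved by averaging over a long time $T$, cutting out a
$T$-dependent exceptional set, and estimating traces by means of the wave
front sets of the propagated operators.

Here the first step is replaced by differentiating an $L^2$ norm in $x_n$, and
the second by the same computation on $M\times M$ together with recurrence.
No parametrix is constructed and no operator is propagated. Only principal
symbols of pseudo-differential operators enter. On the other hand, \cite{DZ}
also treats potentials and manifolds with boundary, which we do not.

\subsection{Further results}

The proof of Lemma \ref{REC} shows that $Z$ may be replaced in Definition
\ref{ASYM} by the subset of those $\rho$ for which the defining relation holds
at arbitrarily large times $t$. Both theorems hold under this weaker
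hypothesis.

\subsection{Organization}

The geometry is collected in \S\ref{GEOM}, and the two basic estimates are
proved in \S\ref{ONESIDED} and \S\ref{LWB}. Proposition \ref{CROSS} is proved
in \S\ref{WSECT}, Proposition \ref{LOCAL} in \S\ref{QER}, and the theorems in
\S\ref{FINISH}. The textbook facts (A1)--(A4) used along the way are stated in
the Appendix.

\section{Geometry of the hypersurface}\label{GEOM}

\subsection{Fermi coordinates}

In the chart, $|\xi|_g^2=\xi_n^2+|\xi'|_x^2$, where $|\xi'|_x^2$ is a positive
quadratic form in $\xi'$. Over $H$, the map $\pi_H$ forgets $\xi_n$ and $r_H$
changes its sign. Since $dV=J\,dx$ and $dS=J(x',0)\,dx'$, multiplication by
$J^{1/2}$ converts the $L^2$ norms of both $M$ and $H$ into Lebesgue norms.

Fix $\theta\in C_c^\infty(-1,1)$ with $0\leq\theta\leq1$ and $\int\theta=1$,
and put $\theta_\epsilon=\epsilon^{-1}\theta(x_n/\epsilon)$. By the
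definitions of $\mu$ and $\nu$,
\begin{equation}\label{MUNU}
\lim_{\epsilon\to0}\int\theta_\epsilon\,|b|^2\,d\mu=\int|b|^2\,d\nu
=:\|b\|_\nu^2,\qquad b\in\bcal.
\end{equation}

\subsection{The symmetric set}\label{SYMSET}

In \cite{TZ} the measure on $S^*_HM$ is a multiple of $|\xi_n|\,d\nu$, and $t$
runs through the successive return times of $\rho$. Neither change affects
Definition \ref{ASYM}. The two measures have the same null sets, and the
return times to a closed $H$ are discrete unless the orbit meets $S^*H$. The
orbits meeting $S^*H$ fill an invariant null set of $S^*M$, since
$\dim(\R\times S^*H)<\dim S^*M$. This set meets $S^*_HM$ in a $\nu$-null set,
because the flow is transversal to $S^*_HM\setminus S^*H$.

If $\nu(Z)=0$, then
\begin{equation}\label{ZHAT}
\widehat Z=\{\alpha\,G^t\rho:\ \alpha>0,\ t\in\R,\ \rho\in Z\}
\quad\text{has zero volume in }T^*M.
\end{equation}
Indeed, it is the image of a null subset of $\R_+\times\R\times S^*_HM$ under
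a smooth map between manifolds of dimension $2n$.

\subsection{The product flow}\label{PRODUCT}

We write a point $(x,y,\xi,\eta)$ of $T^*(M\times M)$ as a pair
$(\rho,\rho')$, where $\rho=(x,\xi)$ and $\rho'=(y,-\eta)$. The operator
$h^2(\Delta_x-\Delta_y)$ has principal symbol $|\rho|^2-|\rho'|^2$. Its
Hamilton flow $\Phi^t$ is complete, and with this sign convention
$$\Phi^t(\rho,\rho')=(G^{2|\rho|t}\rho,\,G^{2|\rho'|t}\rho'),\qquad
\rho,\rho'\neq0.$$
We put $\Phi^{[0,\tau]}K=\bigcup_{0\leq t\leq\tau}\Phi^tK$ and
$$\ccal=\{(\rho,\rho')\in T^*_HM\times T^*_HM:\pi_H\rho=\pi_H\rho'\},\qquad
\Gamma=\{(\rho,r_H\rho):\rho\in T^*_HM\setminus0\}.$$
In the chart, $\ccal=\{x_n=y_n=0,\ x'=y',\ \xi'+\eta'=0\}$. A point of $\ccal$
lies in $\Gamma$ if $|\rho|=|\rho'|$ and the normal components of $\rho$ and
$\rho'$ have opposite signs.

\section{Analysis of one-sided waves}\label{ONESIDED}

This section is applied twice, with $d=n$ and with $d=2n$. Let $X\subset\R^d$
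be open, and let $\hat\xi$ denote the components of $\xi$ other than $\xi_n$.
Let $P$ be a second order semi-classical differential operator on $X$ with
real principal symbol
$$p=\xi_n^2-R(x,\hat\xi).$$
Suppose that $f_h\in L^2(\R^d)$ satisfies $Pf_h=0$ on $X$. If
$e\in S(\langle\xi\rangle^{-2})$ vanishes for $x$ outside a compact subset of
$X$, then
\begin{equation}\label{DIV}
\Op_h(ep)f_h=h\Op_h(r)f_h,\qquad\text{with $r$ bounded in }S(1).
\end{equation}
To see this, take $\chi\in C_c^\infty(X)$ with $e\chi=e$ and expand
$0=\Op_h(e)\chi Pf_h$ by (A1).

\begin{lem}\label{SLAB}
Suppose also that $f_h$ is bounded in $L^2$, and let $b\in C_c^\infty(T^*X)$
be supported in $\{\xi_n>0\}$ or in $\{\xi_n<0\}$. Then $\gamma\Op_h(b)f_h$ is
bounded in $L^2(\R^{d-1})$. Along any sequence for which $f_h$ has a defect
measure $m$ over $X$,
$$\lim_{h\to0}\|\gamma\Op_h(b)f_h\|^2
=\lim_{\epsilon\to0}\int\theta_\epsilon\,|b|^2\,dm.$$
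\end{lem}

\begin{proof}
On the compact set $\supp b\cap\{p=0\}$ we have $R>0$ and $\xi_n=\pm\sqrt R$
with a fixed sign. Choose a real $q(x,\hat\xi)\in C_c^\infty$ equal to
$\pm\sqrt R$ on this set. Then $(\xi_n-q)b$ vanishes where $p$ does, and
$\partial_{\xi_n}p\neq0$ on its support. Hence $(\xi_n-q)b=ep$ with
$e\in C_c^\infty(T^*X)$.

The operator $Q=\frac12(\Op_h(q)+\Op_h(q)^*)$ acts on each slice $\{x_n=t\}$
separately and is self-adjoint there. By (A1) and \eqref{DIV}, both
$$v=\Op_h(b)f_h\in C_c^\infty(\R^d)\qquad\text{and}\qquad
F=h^{-1}(hD_{x_n}-Q)v$$
are bounded in $L^2(\R^d)$. Let $v_t,F_t$ be their restrictions to
$\{x_n=t\}$. Since $\partial_{x_n}v=ih^{-1}Qv+iF$,
$$\frac{d}{dt}\|v_t\|^2=2\operatorname{Re}\langle iF_t,v_t\rangle.$$
Integrating from $-\infty$ gives $\|v_t\|^2\leq2\|F\|\|v\|\leq C$ for all $t$,
which is the first claim. Integrating from $0$ and using this bound gives
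$\big|\|v_t\|^2-\|v_0\|^2\big|\leq C|t|^{1/2}$. Therefore
$$\Big|\,\|v_0\|^2-\int\theta_\epsilon|v|^2\,dx\Big|\leq C\epsilon^{1/2}$$
uniformly in $h$. As $h\to0$, the integral tends to
$\int\theta_\epsilon|b|^2\,dm$. Letting $\epsilon\to0$ shows that the two
limits in the statement exist and are equal.
\end{proof}

The $f_j$ fit this setting with $X=U$, $h=h_j$ and
$P=h^2J^{1/2}\Delta J^{-1/2}-1$. In particular,
\begin{equation}\label{BDD}
\sup_j\|u_j[b_\pm]\|<\infty,\qquad b_\pm\in\bcal_\pm.
\end{equation}

\section{Local Weyl bound on $H$}\label{LWB}

In order to use a single value of $h$ for all $j\in I_h$, we extend symbols
homogeneously from $S^*M$. Fix $\kappa\in C_c^\infty(0,\infty)$ with
$\kappa=1$ on $[1,2]$, and for $b\in\bcal$ put
$$\tilde b(x,\xi)=\kappa(|\xi|_g)\,b(x,\xi/|\xi|_g)\in C_c^\infty(T^*U).$$
If $b$ lies in $\bcal_\pm$, so does $\tilde b$.

\begin{lem}\label{WEYL}
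Let $b\in\bcal$. Then
\begin{itemize}
\item[(i)] $u_j[b]=\gamma\Op_h(\tilde b)f_j+O_{L^2}(h^{1/2})$, uniformly for
$j\in I_h$;
\item[(ii)] $\Av\|u_j[b]\|^2\leq C\|b\|_\nu^2$, with $C$ independent of $b$.
\end{itemize}
\end{lem}

\begin{proof}
(i) With $E=h\lambda_j\in[1,2]$, we have
$\Op_h(\tilde b)=\Op_{h_j}(\tilde b(x,E\xi))$. The difference
$b(x,\xi)-\tilde b(x,E\xi)$ vanishes on $S^*M$, so it equals
$e\cdot(|\xi|_g^2-1)$ with $e$ bounded in $S(\langle\xi\rangle^{-2})$
uniformly in $E$. Since $\|\nabla\phi_j\|=\lambda_j$, the $f_j$ with
$j\in I_h$ are bounded in $H^1_h$. By \eqref{DIV},
$v=\Op_{h_j}(b)f_j-\Op_h(\tilde b)f_j$ is $O(h)$ in $H^1_h$. Now apply
$\|\gamma v\|^2\leq2h^{-1}\|v\|\,\|hD_{x_n}v\|$.

(ii) Let $k(x,y)$ be the kernel of $\Op_h(\tilde b)$. By Bessel's inequality
and Plancherel's theorem,
$$\sum_j|\Op_h(\tilde b)f_j(x)|^2\leq\int|k(x,y)|^2\,dy
=(2\pi h)^{-n}\int|\tilde b(x,\xi)|^2\,d\xi.$$
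Integrate over $\{x_n=0\}$. In polar coordinates for $|\xi|_g$, the right side
becomes $Ch^{-n}\|b\|_\nu^2$. Together with (i), this gives the claim.
\end{proof}

Taking $b$ independent of $\xi$ and using finitely many charts, we obtain
\begin{equation}\label{L2H}
\Av\|\gamma_H\phi_j\|^2_{L^2(H')}<\infty
\qquad\text{for every compact }H'\subset H.
\end{equation}

\section{Analysis of $W_h$: Proof of Proposition \ref{CROSS}}\label{WSECT}

Ergodicity is not used in this section. By Lemma \ref{WEYL}(i) and
\eqref{BDD}, it suffices to show that
$$D_h:=h^n\sum_{j\in I_h}
\big|\langle\gamma\Op_h(\tilde b_+)f_j,\gamma\Op_h(\tilde b_-)f_j\rangle\big|
\longrightarrow0.$$
Choose $c_j=c_j(h)$ of modulus one so that $c_j$ times the $j$th inner product
is nonnegative, and define $W_h$ by \eqref{W}. Then
$$\|W_h\|^2=h^n\#I_h=O(1),\qquad h^2(\Delta_x-\Delta_y)W_h=0.$$
From now on $h\to0$ along a sequence on which $D_h$ tends to its upper limit
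and $W_h$ has a defect measure $m$. By (A2), $m$ is finite,
$\Phi^t$-invariant and supported in $\{|\rho|=|\rho'|\}$.

\subsection{Recurrence}

\begin{lem}\label{REC}
If $K\subset\Gamma$ is compact and $\tau>0$, then $m(\Phi^{[0,\tau]}K)=0$.
\end{lem}

\begin{proof}
Let $a,\chi\in C_c^\infty(T^*M)$ with $0\leq\chi\leq1$. Since the
$\overline{\phi_j}$ are orthonormal, (A1) gives
$$\|(\Op_h(a)\otimes\Op_h(\chi))W_h\|^2
\leq(1+o(1))\,h^n\sum_j\|\Op_h(a)\phi_j\|^2
\longrightarrow(2\pi)^{-n}\int|a|^2\,dx\,d\xi.$$
The left side tends to $\int|a\otimes\chi|^2\,dm$. Letting $\chi\nearrow1$, we
see that the first marginal of $m$ is absolutely continuous. By \eqref{ZHAT},
$\widehat Z\times T^*M$ is therefore $m$-null.

By Poincar\'e recurrence (A4), $m$-almost every point
$z=\Phi^s(\rho,r_H\rho)$ of $\Phi^{[0,\tau]}K$ returns to this set at
arbitrarily large times. For such a point, $\Phi^T(\rho,r_H\rho)\in\Gamma$ for
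arbitrarily large $T$. With $t=2|\rho|T$, this says that $G^t\rho\in T^*_HM$
and $G^tr_H\rho=r_HG^t\rho$. Thus $\rho/|\rho|\in Z$, and $z$ lies in the null
set $\widehat Z\times T^*M$.
\end{proof}

\subsection{Integration over the diagonal of $H\times H$}

In the chart, $W_h$ is represented by
$$w_h(x,y)=h^{n/2}\sum_{j\in I_h}c_jf_j(x)\overline{f_j(y)}.$$
This function is bounded in $L^2(\R^{2n})$ and has defect measure $m$ over
$U\times U$. It satisfies the hypotheses of \S\ref{ONESIDED} with
$X=U\times U$ and $R=|\eta|_g^2-|\xi'|_x^2$. For
$\beta\in C_c^\infty(T^*(U\times U))$, put
$$L_h(\beta)=h^{n/2}\int_{\R^{n-1}}(\Op_h(\beta)w_h)(x',0,x',0)\,dx'.$$
Since $\overline{b(y,hD)f}=\bar b(y,-hD)\bar f$, our choice of the $c_j$ gives
$$D_h=L_h(\beta_0),\qquad
\beta_0(\rho,\rho')=\tilde b_+(\rho)\,\overline{\tilde b_-(\rho')}.$$

\begin{lem}\label{DIAG}
There are $C,\tau>0$ such that, for every smooth $\beta$ supported in
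$\supp\beta_0$,
\begin{itemize}
\item[(i)] $L_h(\beta)\to0$ if $\supp\beta\cap\ccal=\emptyset$;
\item[(ii)] $\limsup_{h\to0}|L_h(\beta)|^2\leq
C\sup|\beta|^2\;m(\Phi^{[0,\tau]}\supp\beta)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Written out,
$$L_h(\beta)=\frac{h^{n/2}}{(2\pi h)^{2n}}\iiint
e^{ix'\cdot(\xi'+\eta')/h}\,\beta(x',0,x',0,\xi,\eta)\,
\widehat{w}_h(\xi/h,\eta/h)\,dx'\,d\xi\,d\eta,$$
where $|\widehat w_h|\leq\|w_h\|_{L^1}=O(1)$. By assumption
$\xi'+\eta'\neq0$ on the compact support of $\beta(x',0,x',0,\xi,\eta)$.
Integration by parts in $x'$ gives $L_h(\beta)=O(h^\infty)$.

(ii) Fix $\chi\in C_c^\infty(\R^n)$ with $\chi(\eta)=1$ near $\supp\beta_0$,
and let $v=\Op_h(\beta)w_h$. By (A1), $v=\chi(hD_y)v+O_{L^\infty}(h^\infty)$.
By the Cauchy--Schwarz inequality,
$\|\chi(hD_y)\|_{L^2(\R^n)\to L^\infty(\R^n)}\leq Ch^{-n/2}$. Hence
$$h^{n/2}|v(x',0,x',0)|\leq C\|v(x',0,\cdot)\|_{L^2(\R^n)}+O(h^\infty).$$
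Only a fixed bounded set of $x'$ contributes to $L_h(\beta)$, so
$|L_h(\beta)|\leq C\|\gamma v\|_{L^2(\R^{2n-1})}+O(h^\infty)$. Lemma
\ref{SLAB} now gives
\begin{equation}\label{THIN}
\limsup_{h\to0}|L_h(\beta)|^2\leq
C\sup|\beta|^2\,\limsup_{\epsilon\to0}\frac{m(Y_\epsilon)}{\epsilon},
\qquad Y_\epsilon=\supp\beta\cap\{|x_n|\leq\epsilon\}.
\end{equation}

Since $\supp\beta_0$ is a compact subset of $\{\xi_n>0\}$, there are
$\tau,\delta>0$ such that orbits starting in it stay over $U\times U$ and
satisfy $\dot x_n=2\xi_n\geq\delta$ for $0\leq t\leq\tau$. Thus
$\Phi^tY_\epsilon\cap Y_\epsilon=\emptyset$ when
$3\epsilon/\delta\leq t\leq\tau$. As $t$ runs through the multiples of
$3\epsilon/\delta$ in $[0,\tau]$, the sets $\Phi^tY_\epsilon$ are therefore
disjoint. They have equal measure, and there are at least
$\delta\tau/(3\epsilon)$ of them. So
$$m(Y_\epsilon)\leq\frac{3\epsilon}{\delta\tau}\,
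m(\Phi^{[0,\tau]}\supp\beta),$$
and (ii) follows from \eqref{THIN}.
\end{proof}

\subsection{Completion of the proof of Proposition \ref{CROSS}}

Let $K=\supp\beta_0\cap\ccal$, and let $K_k$ be the set of points of
$\supp\beta_0$ at distance at most $1/k$ from $K$. Choose smooth cutoffs
$0\leq\chi_k\leq1$, equal to one near $K$, with
$\supp(\chi_k\beta_0)\subset K_k$. Apply Lemma \ref{DIAG}(i) to
$(1-\chi_k)\beta_0$ and Lemma \ref{DIAG}(ii) to $\chi_k\beta_0$. This gives
$$\limsup_{h\to0}D_h^2\leq C\,m(\Phi^{[0,\tau]}K_k),$$
with $C$ independent of $k$. The compact sets on the right decrease to
$\Phi^{[0,\tau]}K$, so their measures tend to $m(\Phi^{[0,\tau]}K)$. Since $m$
is supported in the invariant set $\{|\rho|=|\rho'|\}$, this equals
$m(\Phi^{[0,\tau]}K')$ with $K'=K\cap\{|\rho|=|\rho'|\}$. On $\supp\beta_0$
the normal components of $\rho$ and $\rho'$ have opposite signs, so
$K'\subset\Gamma$ by \S\ref{PRODUCT}. By Lemma \ref{REC}, $D_h\to0$. \qed

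\section{Quantum ergodic restriction: Proof of Proposition \ref{LOCAL}}
\label{QER}

By polarization, it is enough to show that
\begin{equation}\label{NORM}
\Av\big|\,\|u_j[b]\|^2-\|b\|_\nu^2\,\big|=0,\qquad b\in\bcal.
\end{equation}

First let $b\in\bcal_\pm$. By (A3), $f_j$ has defect measure $\mu$ over $U$
along a set of density one. Along that set, Lemma \ref{SLAB} and \eqref{MUNU}
give $\|u_j[b]\|^2\to\|b\|_\nu^2$. The remaining $o(h^{-n})$ indices in $I_h$
are negligible by \eqref{BDD}. So \eqref{NORM} holds.

Next let $b=b_++b_-$ with $b_\pm\in\bcal_\pm$. Then
$\|b\|_\nu^2=\|b_+\|_\nu^2+\|b_-\|_\nu^2$ and
$$\|u_j[b]\|^2=\|u_j[b_+]\|^2+\|u_j[b_-]\|^2
+2\operatorname{Re}\langle u_j[b_+],u_j[b_-]\rangle,$$
so \eqref{NORM} follows from the first case and Proposition \ref{CROSS}.

Finally, since $\nu\{\xi_n=0\}=0$, any $b\in\bcal$ can be approximated in
$\|\cdot\|_\nu$ by symbols $b'\in\bcal_++\bcal_-$. By the Cauchy--Schwarz
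inequality and Lemma \ref{WEYL}(ii),
$$\Av\big|\,\|u_j[b]\|^2-\|u_j[b']\|^2\,\big|
\leq\Av\big(\|u_j[b-b']\|\,\|u_j[b+b']\|\big)
\leq C\|b-b'\|_\nu\|b+b'\|_\nu.$$
Hence \eqref{NORM} passes to the limit. \qed

\section{Proof of Theorems \ref{MAIN} and \ref{SC}}\label{FINISH}

Let $\chi\in C_c^\infty(H)$ be real, and put $v_j=\chi\gamma_H\phi_j$. (If $H$
is closed, $\chi=1$ is all that is needed.) We claim that
\begin{equation}\label{GLOBAL}
\Av\big|\langle\Op_{h_j}(a)v_j,v_j\rangle-\omega(\chi^2a)\big|=0
\qquad\text{if }a\in C_c^\infty(T^*H)\text{ or }a=1.
\end{equation}
Cover $\supp\chi$ by finitely many sets $U_\alpha$ as in \S\ref{OUTLINE}, and
choose real $b_\alpha\in C_c^\infty(U_\alpha)$ with $\sum b_\alpha^2=\chi^2$
on $H$. The operators $\chi\Op_h(a)\chi$ and
$\sum_\alpha J_\alpha^{-1/2}b_\alpha\cdot(ab_\alpha)(x',hD_{x'})\,
\zeta_\alpha J_\alpha^{1/2}$ on $H$ have the same principal symbol. Therefore
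$$\langle\Op_{h_j}(a)v_j,v_j\rangle
=\sum_\alpha\langle u_j[ab_\alpha],u_j[b_\alpha]\rangle
+O(h_j)\|\gamma_H\phi_j\|^2_{L^2(H')}$$
for some compact $H'\subset H$. Here each term is computed in its own chart,
with $ab_\alpha=a(x',\xi')b_\alpha(x)\in\bcal$. Proposition \ref{LOCAL} and
\eqref{L2H} give \eqref{GLOBAL}.

Let $\chi$ run through a sequence of cutoffs such that every compact subset of
$H$ lies in some $\{\chi=1\}$. Let $a$ run through the constant $1$ and a
countable subset of $C_c^\infty(T^*H)$ which is dense in the sup norm. By
\eqref{GLOBAL} and (A3), there is one set $S$ of density one along which
\begin{equation}\label{ALONGS}
\|v_j\|^2\to\omega(\chi^2),\qquad
\langle\Op_{h_j}(a)v_j,v_j\rangle\to\omega(\chi^2a)
\end{equation}
for all these $\chi$ and $a$. In particular $v_j$ is bounded along $S$. Since
$\|\Op_h(a)\|\leq\sup|a|+o(1)$, the second limit extends to all
$a\in C_c^\infty(T^*H)$.

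Now let $A_j$ be either the operator $\Op_H(a)$ of Theorem \ref{MAIN} or the
operator $\Op_{h_j}(a)$ of Theorem \ref{SC}. Choose $\chi$ from our sequence
with $A_j=\chi A_j\chi$, so that the matrix element in question is
$\langle A_jv_j,v_j\rangle$. Let $\psi\in C_c^\infty(T^*H\setminus0)$ with
$0\leq\psi\leq1$. In both cases the $A_j$ are uniformly bounded on $L^2(H)$,
and
$$A_j\Op_{h_j}(\psi)=\Op_{h_j}(a_0\psi)+O_{L^2\to L^2}(h_j).$$
In the polyhomogeneous case this holds because the semi-classical symbol of
$\Op_H(a)$ in a chart is $a(s,\sigma/h)$, which equals $a_0(s,\sigma)+O(h)$ in
$C^\infty$ near $\supp\psi$. By \eqref{ALONGS}, along $S$,
$$\langle A_j\Op_{h_j}(\psi)v_j,v_j\rangle\to\omega(a_0\psi),\qquad
\|v_j-\Op_{h_j}(\psi)v_j\|^2\to\omega(\chi^2(1-\psi)^2).$$
Hence, with $C$ independent of $\psi$,
$$\limsup_{j\to\infty,\ j\in S}|\langle A_jv_j,v_j\rangle-\omega(a_0\psi)|
\leq C\,\omega(\chi^2(1-\psi)^2)^{1/2}.$$
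The measure defining $\omega$ gives no mass to the zero section. Letting
$\psi\nearrow1$ on $T^*H\setminus0$ proves both theorems. \qed

\section{Appendix}

We list the standard results used above. For (A1) see \cite[Chapters 4, 5 and
14]{Zw}, for (A2) see \cite[Chapter 5]{Zw}, and for (A3) see \cite{Sch,Z,CV}
and \cite[Chapters 14 and 15]{Zw}.

\medskip\noindent{\it (A1) Calculus.}
Let $S(\langle\xi\rangle^k)$ be the class of symbols on $T^*\R^d$ which are
$O(\langle\xi\rangle^k)$ together with all derivatives, and let
$$\Op_h(b)f(x)=(2\pi h)^{-d}\int e^{ix\cdot\xi/h}\,b(x,\xi)\,
\widehat f(\xi/h)\,d\xi.$$
For $b\in S(1)$, the operator $\Op_h(b)$ is bounded uniformly in $h$ on $L^2$
and on the space $H^1_h$ with norm $\|f\|+\|h\nabla f\|$, and
$\Op_h(b)^*=\Op_h(\bar b)+O_{L^2\to L^2}(h)$. If
$b\in S(\langle\xi\rangle^{k})$ and $c\in S(\langle\xi\rangle^{-k})$, then
$\Op_h(b)\Op_h(c)=\Op_h(bc)+h\Op_h(r)$ with $r$ bounded in $S(1)$. These
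bounds are uniform on bounded sets of symbols. If $\supp c$ is compact and
disjoint from $\supp b$, the product is $O(h^\infty)$ from $L^2$ to every
Sobolev space. The calculus transfers to manifolds, where principal symbols
are invariantly defined. For $a\in C_c^\infty$,
$$\|\Op_h(a)\|_{L^2\to L^2}\leq\sup|a|+o(1),\qquad
(2\pi h)^d\|\Op_h(a)\|_{HS}^2\to\int|a|^2\,dx\,d\xi.$$

\medskip\noindent{\it (A2) Defect measures.}
Any $L^2$-bounded sequence $f_h$, $h\to0$, has a subsequence along which
$\langle\Op_h(a)f_h,f_h\rangle\to\int a\,dm$ for all $a\in C_c^\infty$, where
$m$ is a finite positive measure. Suppose that $Pf_h=0$, where $P$ is a
symmetric semi-classical differential operator on a compact manifold, whose
principal symbol $p$ has a complete Hamilton flow. Then $m$ is supported in
$\{p=0\}$ and is invariant under that flow. No ellipticity is needed, as the
two assertions are the limits of the identities
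$\langle\Op_h(a)Pf_h,f_h\rangle=0$ and
$h^{-1}\langle[P,\Op_h(a)]f_h,f_h\rangle=0$.

\medskip\noindent{\it (A3) Weyl's law and quantum ergodicity.}
We have $\#\{j:\lambda_j\leq\lambda\}\sim c\lambda^n$ with $c>0$. Summing over
dyadic intervals, $\Av X_j=0$ thus implies $N^{-1}\sum_{j\leq N}X_j\to0$.
Countably many nonnegative sequences with the latter property tend to zero
along a common set of density one. If $G^t$ is ergodic, then $\phi_j$, with
$h=h_j$, has defect measure $\mu$ along a set of density one.

\medskip\noindent{\it (A4) Poincar\'e recurrence.}
If a flow preserves a finite measure, then almost every point of a measurable
set returns to that set at arbitrarily large times.

\end{document}
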